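\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\bC{{\mathbb{C}}}
\def\cX{{\mathcal{X}}}
\def\cB{{\mathcal{B}}}
\def\cM{{\mathcal{M}}}

\begin{document}

\title[A short proof of Mori's bound]{A short proof of Mori's bound on the distance to nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mori showed that an $n\times n$ complex matrix $M$ lies at distance at least $\frac12\sec\frac{\pi}{n+2}$ from every nilpotent whenever $PMP=M$ and $M^*M\geq P$ for some nonzero projection $P$.
We give a short, self-contained proof, which sums one inequality along the orbit of a single vector.
The same proof covers Hilbert space operators, and hence the conjectures of both MacDonald and Herrero.
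\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Fix an integer $n\geq 1$ and put
\[
\theta=\frac{\pi}{n+2},\qquad \delta_n=\frac{1}{2\cos\theta}.
\]
We write $\cM_n$ for the algebra of $n\times n$ complex matrices with the operator norm, and $\nu(A)$ for the distance from $A\in\cM_n$ to the nilpotent matrices.
All projections are orthogonal.

How close to a nilpotent can a nonzero projection be?
The question goes back to Hedlund \cite{Hed}.
MacDonald \cite{M1} found that $\nu(Q)=\delta_n$ when $Q$ has rank one, and conjectured that no nonzero projection comes closer.
Mori \cite{Mo} proved this, and more: $\nu(M)\geq\delta_n$ whenever $PMP=M$ and $M^*M\geq P$ for some nonzero projection $P$.
Izumi and Mori \cite{IM} later computed $\nu(P)$ for projections of every rank, as conjectured by Cramer \cite{C}.
The aim of this note is to prove Mori's theorem by a simpler route.

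There is a parallel question for the algebra $\cB(H)$ of bounded operators on a complex Hilbert space $H$ of any dimension.
For $A\in\cB(H)$, set $\nu_n(A)=\inf\{\lVert A-N\rVert\mid N\in\cB(H),\ N^n=0\}$.
Mori obtained the same lower bound for $\nu_n(M)$, which settled the first part of Herrero's \cite[Conjecture 2.16]{Her}.
His two results are Theorems \ref{t1} and \ref{t2} below.

The proofs in \cite{Mo} and \cite{IM} attach a flag of projections to the nilpotent, apply Arveson's distance formula \cite{A,P}, and pass to increasing chains of positive operators.
In \cite{Mo} this leads to the problem of minimizing $\max_k c_k(1-c_{k-1})$ over $0=c_0\leq\dots\leq c_n=1$, whose value is then taken from MacDonald's theorem.
We need none of these steps.
We expand $\lVert (M-N)y\rVert^2$ for $y=x,Nx,N^2x,\dots$, suitably scaled, and add.
The sum telescopes, and $\delta_n$ appears because $2\cos\theta$ is the largest eigenvalue of the path on $n+1$ vertices.
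This classical fact, which underlies Fej\'er's inequality for positive trigonometric polynomials \cite{F}, is proved in Lemma \ref{l1}.
The idea of telescoping along an orbit to reach this eigenvalue has a precedent in the work of Haagerup and de la Harpe \cite{HH} on the numerical radius of a nilpotent contraction.
There the contraction is $N$ itself, while here it is a multiple of $M-N$.

\section{Proofs}

\begin{lemma}\label{l1}
All real numbers $a_0,\dots,a_n$ satisfy
\[
\sum_{k=0}^{n-1}a_ka_{k+1}\leq \cos\theta\sum_{k=0}^{n}a_k^2 .
\]
Equality holds exactly when $(a_k)$ is a multiple of $(s_k)$, where $s_k=\sin((k+1)\theta)$.
\end{lemma}
\begin{proof}
We have $s_0,\dots,s_n>0$ and $s_{-1}=s_{n+1}=0$.
Add the inequalities
\[
2a_ka_{k+1}\leq \frac{s_{k+1}}{s_k}a_k^2+\frac{s_k}{s_{k+1}}a_{k+1}^2\qquad(0\leq k\leq n-1).
\]
On the right, each $a_k^2$ receives the coefficient $(s_{k-1}+s_{k+1})/s_k=2\cos\theta$.
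Equality means that $a_k/s_k=a_{k+1}/s_{k+1}$ for $0\leq k\leq n-1$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4]{Mo}}]\label{t1}
Let $M\in\cM_n$, and suppose that $PMP=M$ and $M^*M\geq P$ for some nonzero projection $P\in\cM_n$.
Then $\nu(M)\geq\delta_n$.
\end{theorem}
\begin{proof}
Let $N^n=0$ and $d>\lVert M-N\rVert$. It suffices to show that $d\geq\delta_n$.
Choose a unit vector $x_1$ in the range of $P$, and define
\[
x_{k+1}=d^{-1}Nx_k,\qquad a_k=d^{-1}\lVert Mx_k\rVert\qquad(k\geq1).
\]
Then $x_{n+1}=0$ and $a_{n+1}=0$.
Since $M^*M\geq P$, we have $\lVert Px_k\rVert\leq da_k$, and in particular $1\leq da_1$.
Since $Mx_k$ lies in the range of $P$,
\[
\begin{split}
\lVert x_k\rVert^2\geq\lVert d^{-1}(M-N)x_k\rVert^2
&=a_k^2-2\operatorname{Re}\langle d^{-1}Mx_k,Px_{k+1}\rangle+\lVert x_{k+1}\rVert^2\\
&\geq a_k^2-2d\,a_ka_{k+1}+\lVert x_{k+1}\rVert^2 .
\end{split}
\]
Summing over $1\leq k\leq n$ gives
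\[
\sum_{k=1}^n a_k^2\leq 1+2d\sum_{k=1}^{n-1}a_ka_{k+1}.
\]
Put $a_0=1$ and add $a_0^2$ to both sides. By $2\leq 2d\,a_0a_1$ and Lemma \ref{l1},
\[
\sum_{k=0}^n a_k^2\leq 2d\sum_{k=0}^{n-1}a_ka_{k+1}\leq 2d\cos\theta\sum_{k=0}^n a_k^2 .
\]
Hence $2d\cos\theta\geq1$.
\end{proof}

Nilpotency was used only through $N^nx_1=0$, and this yields the refinement by rank noted in \cite{Mo}.
Indeed, let $P$ have rank $m$ and put $j=n-m+1$.
A nilpotent $N\in\cM_n$ satisfies $\dim\ker N^j\geq j$, so $x_1$ can be chosen in $\ker N^j$.
The same proof with $j$ in place of $n$ gives $\nu(M)\geq\frac12\sec\frac{\pi}{n-m+3}$.

In \cite{Mo} the bound is also written as $\nu(M)\geq\nu(Q)$, with $Q$ a projection of rank one.
To obtain this form without quoting MacDonald's theorem, we derive that theorem from the equality case of Lemma \ref{l1}.
No novelty is claimed for the extremal pair; see \cite{M1,C} for earlier work on closest pairs.

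\begin{proposition}[{\cite[Theorem 1]{M1}}]\label{p1}
Every projection $Q\in\cM_n$ of rank one has $\nu(Q)=\delta_n$.
\end{proposition}
\begin{proof}
By Theorem \ref{t1} and unitary invariance, it is enough to find one such $Q$ and one nilpotent $N$ with $\lVert Q-N\rVert=\delta_n$.
By Lemma \ref{l1}, the real quadratic form $\sum_{k=0}^n a_k^2-2\delta_n\sum_{k=0}^{n-1}a_ka_{k+1}$ is positive semidefinite of rank $n$, with kernel spanned by $(s_k)$.
Its matrix is therefore the Gram matrix of unit vectors $u_0,\dots,u_n$ that span $\bC^n$ and satisfy
\[
\langle u_k,u_l\rangle=
\begin{cases}-\delta_n&\text{if }\lvert k-l\rvert=1,\\ 0&\text{if }\lvert k-l\rvert\geq2,\end{cases}
\qquad\qquad \sum_{k=0}^n s_ku_k=0.
\]
As $s_0,s_n\neq0$, both $(u_1,\dots,u_n)$ and $(u_0,\dots,u_{n-1})$ are bases.
They have the same Gram matrix, so $Uu_k=u_{k-1}$ $(1\leq k\leq n)$ defines a unitary $U$.
Let $Q$ be the projection onto $\bC u_0$ and put $N=Q+\delta_nU$.
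Then $Nu_1=0$ and $Nu_k=\delta_nu_{k-1}$ for $2\leq k\leq n$.
Thus $N^n=0$, and $\lVert Q-N\rVert=\delta_n$.
\end{proof}

We turn to operators.
As in \cite{Mo}, write $M\in\cX(H)$ if $M\in\cB(H)$ satisfies $PMP=M$ and $M^*M\geq P$ for some nonzero projection $P\in\cB(H)$.

\begin{theorem}[{\cite[Theorem 6]{Mo}}]\label{t2}
Every $M\in\cX(H)$ satisfies $\nu_n(M)\geq\delta_n$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{t1} starts from $N^n=0$ and never refers to the dimension of the space, so it applies word for word.
\end{proof}

\begin{corollary}[{\cite[Corollary 7]{Mo}}]
If $\dim H\geq n$, then $\min_{M\in\cX(H)}\nu_n(M)=\delta_n$.
\end{corollary}
\begin{proof}
Theorem \ref{t2} gives the lower bound.
To attain it, regard $\bC^n$ as a subspace of $H$, and extend the operators $Q$ and $N$ in the proof of Proposition \ref{p1} by zero on its orthogonal complement.
\end{proof}

\end{document}
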